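# Alfvén waves at a no-slip wall: global uniform regularity and the sharp time scale of the inviscid limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study incompressible non-resistive MHD with viscosity $\nu\in[0,1]$ above a no-slip wall, near a uniform magnetic field normal to the wall. The data are localized and small, independently of $\nu$. We prove that the ideal problem is globally stable and that viscous solutions obey uniform Sobolev bounds up to time $1/\nu$. The inviscid limit holds on $[0,T_\nu]$ if and only if $\nu T_\nu\to0$. For symmetric admissible data the uniform bounds hold for all time.

## 1. Introduction

Let $d\in\{2,3\}$, $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\mathbb T^{d-1}\times(0,\infty)$, with points $x=(y,z)$. With $B=e_d+b$, consider
$$
\begin{gathered}
u_t+u\cdot\nabla u-B\cdot\nabla b+\nabla p=\nu\Delta u,\qquad b_t+u\cdot\nabla b=B\cdot\nabla u,\\
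\operatorname{div}u=\operatorname{div}b=0,\qquad u|_{z=0}=0,\qquad b_d|_{z=0}=0 .
\end{gathered}\tag{1.1}
$$
The field is transverse to the wall, so the condition $u=0$ is retained when $\nu=0$.

### Previous results

Gu and Mei [10], following Gu and Lei [9], showed that elastic stress controls normal derivatives uniformly in the viscosity, which prevents boundary layers. Their result concerns free-boundary viscoelasticity and is local in time. For MHD, the best results I know are the following.

* **No-slip wall, $\nu\to0$.** Uniform regularity and the inviscid limit with a transverse field were proved by Liu, Xie and Yang [14] in the incompressible case, and by Cui, Li and Xie [6] in the compressible case. These results are local in time. The global-in-time problem is described as open in [8].
* **Walls, all time.** For fixed $\nu>0$, Tan and Wang [16] proved global existence in a slab. The uniform global estimates of [7, 8] concern limits in which part of the dissipation stays fixed.
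* **No wall.** Global stability is known for ideal MHD [3], and uniformly when viscosity and resistivity are equal or nearly equal [5, 11, 18]. Positive unequal coefficients are treated in [12]. For zero resistivity and fixed viscosity, see [1, 13].

### New results

We use three properties of the data $(u_0,b_0)\in H^\infty(\Omega)$.

* They are **$\nu$-compatible** if they are divergence free, and $b_{0,d}$ and all $\partial_t^ju(0)$, $j\ge0$, vanish on the wall. The time derivatives are computed from the equations.
* They are **symmetric** if their horizontal components are odd in $y$ and their vertical components are even.
* They are **admissible** if each field line $\dot x=B_0(x)$, $x(0)=(y,0)$, satisfies $x(\sigma)-(y,\sigma)\to0$ as $\sigma\to\infty$.

Admissibility is the analogue of the condition in [13]. It holds whenever $B_0$ is produced from $e_d$ by a localized incompressible motion that fixes the wall.

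**Theorem 1.** For every integer $s\ge1000$ there are $\delta_0,C>0$ with the following property. Let $\nu\in[0,1]$, and let the data be $\nu$-compatible with
$$\|e^{z/8}(u_0,b_0)\|_{H^{7s}}\le\delta\le\delta_0 .\tag{1.2}$$

(a) The smooth solution exists for $0\le t\le1/\nu$, and $\|(u,b)(t)\|_{H^s}\le C\delta$. If $\nu=0$, it is global and
$$e^{t/10}\|u+b\|_{H^s}+\|e^{\langle z-t\rangle/16}(u-b)\|_{H^s}\le C\delta .$$

(b) If the data are also symmetric and admissible, the solution is global for every $\nu$. For all $t\ge0$,
$$\|(u,b)(t)\|_{H^s}\le C\delta,\qquad \|(u,b)(t)\|_{L^2}\le C\delta\big(e^{-\nu t/16}+\sqrt\nu\,(1+\nu t)^{-9/8}\big).$$

**Theorem 2.** Let $(u^\nu,b^\nu)$, $0\le\nu\le1$, be solutions as in Theorem 1(a). Suppose their data converge in $L^2$, as $\nu\to0$, to the data of $(u^0,b^0)\not\equiv0$. Let $T_\nu\le1/\nu$. Then
$$\sup_{t\le T_\nu}\|(u^\nu-u^0,\,b^\nu-b^0)(t)\|_{H^{s-1}}\to0\quad\Longleftrightarrow\quad\nu T_\nu\to0 .$$

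Such families of data are plentiful.

**Proposition 3.** Let $(u_0,b_0)$ be $0$-compatible, with $\|e^z(u_0,b_0)\|_{H^{15s}}$ sufficiently small. Then there are $\nu$-compatible data satisfying (1.2) at $L^2$ distance $O(\nu)$ from $(u_0,b_0)$. They inherit symmetry and admissibility.

For example, any small divergence-free $u_0=b_0\in C_c^\infty(\Omega)$ is allowed. This is a wave packet travelling toward the wall.

I do not prove the all-time bound for $\nu>0$ without the two extra hypotheses of (b). The numbers of derivatives are not optimized.

### Method

The idea taken from [10] is that a frozen-in stress turns the momentum equation into a relaxation equation for the normal derivatives. Lemma 6 is a form of this idea whose constants do not depend on the length of the time interval. Ukai's transformation [17] removes the linear pressure.

Without resistivity, viscosity couples the incoming and outgoing waves, so they cannot carry separate weights for long times. We use separate weights only during the reflection, which takes time $O(\log(1/\nu))$. After that we split the solution into a localized outgoing wave and a wake of size $\sqrt\nu$. The wake is controlled by ghost weights [2] and a bilinear estimate related to that of [12]. Its decay follows from a renormalization argument in the spirit of [4].

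Implied constants never depend on $\nu$, $\delta$ or time.

## 2. Reformulation

### Notation

The symbol $\partial^\alpha$ denotes derivatives in $(t,y,z)$, and $\|\cdot\|$ is the $L^2(\Omega)$ norm. At fixed $t$, put
$$\|f\|_{m,\phi}^2=\sum_{|\alpha|\le m}\|\phi\,\partial^\alpha f\|^2,\qquad \|f\|_m=\|f\|_{m,1},\qquad [f]_m(t,c)=\|f(t)\|_{m,\,e^{-|z-c|/4}} .$$
Thus $\int_{\mathbb R}[f]_m^2\,dc=4\|f\|_m^2$. A superscript "tan" restricts the sum to derivatives in $(t,y)$. A weight $\phi>0$, independent of $y$, is *slow* if $|\partial_z\phi|\le\frac38\phi$. Estimates with unbounded weights are justified by truncation.

### Ukai's variables

Let $\Lambda=|\nabla_y|$ and $\Sigma=\nabla_y\Lambda^{-1}$, with $\Sigma=0$ on the zero Fourier mode. For a vector field $F=(F',F_d)$, set $VF=F'+\Sigma F_d$. For $f$ with $d-1$ components, define $Rf=F$ by
$$F_d=-\int_0^ze^{-(z-z')\Lambda}\operatorname{div}_yf\,dz',\qquad F'=f-\Sigma F_d .$$
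Then $Rf$ is divergence free and tangent to the wall, $VR=I$, and $RV=I$ on such fields.

Let $Kq(z)=\int_0^\infty e^{-\sigma\Lambda}q(z+\sigma)\,d\sigma$ on nonzero modes, and $K=0$ on the zero mode. If $-\Delta p=q$, then
$$V\nabla p=\Sigma(\partial_z+\Lambda)p=\Sigma Kq .$$

Put $Z^\pm=u\pm b$, $v^\pm=VZ^\pm$ and $L_\pm=\partial_t\mp\partial_z$. For a pair $r=(r^+,r^-)$, write $\bar r=(r^++r^-)/2$. Since $L_\pm Z^\pm+Z^\mp\cdot\nabla Z^\pm+\nabla p=\nu\Delta u$, we obtain
$$L_\pm v^\pm+\mathcal B(v^\mp,v^\pm)=\nu\Delta\bar v,\qquad\bar v|_{z=0}=0 .\tag{2.1}$$
Here, with $F=Rf$ and $G=Rg$,
$$\mathcal B(f,g)=V(F\cdot\nabla G)+\Sigma K(\partial_iF_j\,\partial_jG_i)=:F\cdot\nabla g+Q(f,g).$$

Conversely, if $v$ solves (2.1), then $Z^\pm=Rv^\pm$ solves (1.1). Indeed, $u=0$ on the wall. The residual of the induction equation is divergence free, tangent to the wall and annihilated by $V$, so it vanishes. The same holds for the Leray projection of the momentum residual.

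For symmetric solutions, $v$ is odd in $y$ and therefore has zero horizontal mean.

### Product estimates

Let $C^\alpha(f,g)=\partial^\alpha\mathcal B(f,g)-Rf\cdot\nabla\partial^\alpha g$ and $\Gamma_m=\{(i,j):0\le i,j\le m,\ i+j\le m+4\}$.

**Lemma 4.** Let $m\ge12$ and $|\alpha|\le m$. Let $\phi_1,\phi_2$ be slow and $\phi=\phi_1\phi_2$. Then
$$\|C^\alpha(f,g)\|_{0,\phi}+\|Q(f,g)\|_{m,\phi}+\|\mathcal B(f,g)\|_{m-1,\phi}\lesssim\sum_{\Gamma_m}\|f\|_{i,\phi_1}\|g\|_{j,\phi_2},$$
$$\|\mathcal B(f,g)\|_{m,\phi}\lesssim\|f\|_{m,\phi_1}\|(g,\nabla g)\|_{m,\phi_2},$$
$$\big\||Rf||g|+|Q(f,g)|\big\|_{0,\phi}\lesssim\|f\|_{4,\phi_1}\|g\|_{0,\phi_2},\qquad\|\mathcal B(f,g)\|_{0,\phi}\lesssim\|f\|_{4,\phi_1}\|g\|_{1,\phi_2}.$$

*Proof.* For $|k|\ge1$ we have $\int_0^\infty|k|e^{-|k|\sigma+3\sigma/4}d\sigma\le4$. Also $\partial_zF_d=-\Lambda F_d-\operatorname{div}_yf$, and $K\partial_z=\Lambda K-I$ on nonzero modes. Hence $V$, $R$ and $K\nabla$ are bounded in all the weighted norms above. The operator $K$ commutes with derivatives.

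Expand $\partial^\alpha\mathcal B$ by Leibniz' rule. A term with $\beta\ne0$ derivatives on $F$ has the form
$$(V+\Sigma K\operatorname{div})(\partial^\beta F\cdot\nabla\partial^{\alpha-\beta}G).$$
It is estimated by applying $H^2\subset L^\infty$ to the factor with fewer derivatives.

The term with $\beta=0$ is
$$F\cdot\nabla\partial^\alpha g+[\Sigma,F_j]\partial_j\partial^\alpha G_d+\Sigma K\partial_j(\partial_iF_j\,\partial^\alpha G_i).$$
Since $\partial_zG_d=-\operatorname{div}_yG'$, only operators $[\Sigma,F_j]\nabla_y$ occur in the commutator. The symbol of $\Sigma$ satisfies $|\Sigma(k)-\Sigma(l)||l|\le2|k-l|$, so these operators have $L^2_y$ norm $\lesssim\|F\|_{H^3_y}$. The last two terms are therefore bounded by $\|f\|_{4,\phi_1}\|g\|_{|\alpha|,\phi_2}$. This proves the bounds for $C^\alpha$, including $C^0=Q$. The other bounds follow by applying Leibniz' rule to $F\cdot\nabla g$. ∎

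These estimates localize. Suppose $\|T\|_{k,\phi_1\phi_2}\lesssim\sum\|f\|_{i,\phi_1}\|g\|_{j,\phi_2}$. Take $\phi_1=\phi_2=e^{-|z-c|/4}$ and integrate in $c$. For slow $\phi$ this gives
$$\|T\|_{k,\phi}^2\lesssim\sum\int\phi(c)^2[f]_i^2[g]_j^2\,dc,\qquad\int_\Omega|T||h|\lesssim\sum\int[f]_i[g]_j[h]_0\,dc .\tag{2.2}$$

### Local theory

We take the local theory at fixed $\nu$ as classical. Small compatible data generate a unique solution in $C^\infty_tH^\infty_x$, which continues as long as $\|v\|_s$ stays small. A smooth force may be included.

For $\nu>0$, system (2.1) is a Dirichlet heat equation coupled to transport along a field tangent to the wall. For $\nu=0$, it is a diagonal hyperbolic system with a noncharacteristic conservative boundary condition; see [15] for the linear theory. The nonlocal operators $R$ and $Q$ have order zero by Lemma 4, so the usual iteration applies. Only a priori estimates remain to be proved.

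## 3. Three linear estimates

### Energy and flux

Let $Z^\pm$ be divergence free and tangent to the wall. On $J=[t_0,t_1]$, suppose that
$$L_\pm h^\pm+Z^\mp\cdot\nabla h^\pm=\nu\Delta\bar h+G^\pm,\qquad\bar h|_{z=0}=0 .$$
For a weight $w(t,z)$, the boundary terms of the two equations cancel, and
$$
\frac12\frac d{dt}\int w|h|^2+2\nu\int w|\nabla\bar h|^2=\nu\int w_{zz}|\bar h|^2+\sum_\pm\int\Big(\tfrac12(L_\pm w+Z_d^\mp w_z)|h^\pm|^2+wG^\pm\cdot h^\pm\Big).\tag{3.1}
$$
Define
$$\mathcal X(h)=\sup_J\|h\|+\sum_\pm\sup_c\big\|[h^\pm]_0(t,c\pm t)\big\|_{L^2(J)} .$$
The second term measures each wave along the characteristics of the other.

**Lemma 5.** Let $\psi=e^{\lambda\nu z-2\lambda^2\nu(t-t_0)}$. Assume either that $\lambda=0$ and $\nu|J|\le1$, or that $0\le\lambda\le1/32$ and $h$ has zero horizontal mean. Then
$$\mathcal X(\psi h)^2+\nu\int_J\|\psi\nabla\bar h\|^2\lesssim\|\psi h(t_0)\|^2+\sum_\pm\int_J\!\int\psi^2\big(|G^\pm||h^\pm|+|Z^\mp||h^\pm|^2\big).$$

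*Proof.* Since $\big||h^+|^2-|h^-|^2\big|\le2\sqrt2\,|\bar h||h|$, we have
$$\tfrac12\sum_\pm L_\pm(\psi^2)|h^\pm|^2\le\nu\psi^2|\bar h|^2 .$$
Use (3.1) with $w=\psi^2$. In the second case, absorb the $|\bar h|^2$ terms by Poincaré's inequality in $y$. In both cases this bounds $\sup\|\psi h\|^2$ and $\nu\int\|\psi(\bar h,\nabla\bar h)\|^2$.

Next take $w=\psi^2q(\pm(z-c)-t)$, where $1\le q\le5$ and $q'=e^{-|\cdot|/2}$. Then $L_\pm q=-2q'$, $L_\mp q=0$, and $|w_z|+|w_{zz}|\lesssim\psi^2$. Identity (3.1) now bounds the flux terms. ∎

### Normal derivatives

Suppose that $(u,b)$, with Ukai variables $v$, satisfies the induction equation and the boundary conditions. On $J$, let
$$L_\pm r^\pm+\mathcal B(v^\mp,r^\pm)=W+S^\pm,\qquad W=\nu\Delta\bar r,\qquad\bar r|_{z=0}=0 .\tag{3.2}$$

**Lemma 6.** Let $m\ge12$, and let $\varepsilon$ be small depending on $m$.

(i) Suppose $\|v\|_m\le\varepsilon$, and put $\Phi=\sum_\pm\|S^\pm-Q(v^\mp,r^\pm)\|_m$. Then, for slow $\phi$,
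$$\|r^\pm\|_{m,\phi}\lesssim\|r^\pm\|^{\rm tan}_{m,\phi}+\|W+S^\pm\|_{m-1,\phi},\tag{3.3}$$
$$\sup_J\|W\|_{m-1}^2+\nu\int_J\|\nabla\bar r\|_m^2\lesssim\|W(t_0)\|_{m-1}^2+\sup_J(\|r\|_m^{\rm tan})^2+\nu\int_J\big((\|\nabla\bar r\|_m^{\rm tan})^2+\Phi^2\big).\tag{3.4}$$

(ii) Suppose instead that $r=v$, $S=0$ and $\|v\|_{m-2}\le\varepsilon$. Then (3.4) holds with $\Phi=\varepsilon\|v\|_m$, and (3.3) holds for $\phi=1$ after summing over $\pm$.

*Proof.* For (3.3), use $\pm\partial_z=\partial_t-L_\pm$ repeatedly and absorb $\mathcal B$ by Lemma 4.

For (3.4) we may assume $\nu>0$. Let
$$D=\partial_t+u\cdot\nabla,\qquad D_\pm=L_\pm+Z^\mp\cdot\nabla=D\mp B\cdot\nabla .$$
The induction equation says exactly that $D$ and $B\cdot\nabla$ commute. Hence so do $D_+$ and $D_-$.

With $F^\pm=S^\pm-Q(v^\mp,r^\pm)$, we have $D_\pm r^\pm=W+F^\pm$. Apply $D_\mp$, average, and write $D_+D_-=\partial_t^2-\partial_z^2+P$. This gives the relaxation equation
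$$DW+\nu^{-1}W=(\partial_t^2+\Delta_y)\bar r+P\bar r-\tfrac12(D_-F^++D_+F^-).\tag{3.5}$$

Each term of $P\bar r$ is a product of $\bar r$ with one or two factors $Z^\pm$. It carries two derivatives in total, including a spatial derivative on $\bar r$. Leibniz' rule and Sobolev embedding therefore give, in both cases and for $|\alpha|\le m-1$,
$$\|P\bar r\|_{m-1}+\|D_\mp F^\pm\|_{m-1}+\|[\partial^\alpha,u\cdot\nabla]W\|\lesssim\varepsilon\|\nabla\bar r\|_m+\Phi .$$
Apply $\partial^\alpha$ to (3.5) and test with $\partial^\alpha W$:
$$\frac d{dt}\|\partial^\alpha W\|^2+\nu\|\partial^\alpha\Delta\bar r\|^2\le2\langle\partial^\alpha\bar r_{tt},\partial^\alpha W\rangle+C\nu\big(\|\partial^\alpha\Delta_y\bar r\|^2+\varepsilon^2\|\nabla\bar r\|_m^2+\Phi^2\big).\tag{3.6}$$

Let $\mathcal R$ be the right side of (3.4). Let $X_j=\nu\sum\int_J\|\partial^\beta\bar r\|^2$, summed over $|\beta|\le m+1$ with at least one spatial derivative and at most $j$ normal derivatives. Then $X_1\lesssim\mathcal R$.

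Suppose $\alpha$ has $j$ normal derivatives. If $\alpha$ contains a spatial derivative, then $\partial^\alpha\bar r_{tt}$ is counted in $X_j$, and we use Young's inequality in (3.6). If $\partial^\alpha=\partial_t^i$, the Dirichlet condition gives instead
$$\langle\partial_t^{i+2}\bar r,\partial_t^iW\rangle=\frac d{dt}\langle\partial_t^{i+1}\bar r,\partial_t^iW\rangle+\nu\|\nabla\partial_t^{i+1}\bar r\|^2 .$$
In either case,
$$\sup_J\|\partial^\alpha W\|^2+\nu\int_J\|\partial^\alpha\partial_z^2\bar r\|^2\lesssim\mathcal R+X_j+\varepsilon^2X_{m+1}.$$
Induction on $j$ and absorption of the last term prove (3.4). ∎

### Linear decay

For $\nu>0$, let $\mathcal S(\sigma)$ be the solution operator, over time $\sigma/\nu$, of $L_\pm r^\pm=\nu\Delta\bar r$ with $\bar r|_{z=0}=0$.

**Lemma 7.** If $r$ has zero horizontal mean and $\sigma\ge1$, then
$$\nu^{-1/2}\|\mathcal S(\sigma)r\|\lesssim\Big\|\int_0^\infty(r^+-r^-)\,dz\Big\|_{L^2_y}+\sigma^{-5/4}\Big(\|\langle\nu z\rangle^2r\|_{L^1_zH^3_y}+\nu^{-1/2}\|r\|_{L^2_zH^3_y}\Big).$$

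*Proof.* For the horizontal mode $k\ne0$ and $\xi>0$, put
$$f=\int_0^\infty\bar r_k\sin(\nu\xi z)\,dz,\qquad g=\frac12\int_0^\infty(r^+_k-r^-_k)\cos(\nu\xi z)\,dz .$$
Then $\nu^{-1}\|r\|^2\simeq\sum_k\int(|f|^2+|g|^2)\,d\xi$. With $\mu=|k|^2+\nu^2\xi^2$, the evolution in $\sigma$ is
$$f'=-\xi g-\mu f,\qquad g'=\xi f .$$
Direct differentiation shows that
$$|f|^2+|g|^2+\frac{\mu\xi}{2(\mu^2+\xi^2)}\operatorname{Re}\langle f,g\rangle$$
decays at a rate $\gtrsim\mu\xi^2/(\mu^2+\xi^2)\ge\omega/3$, where $\omega=\min(\xi^2,1)/|k|^2$. So the propagator is $O(e^{-c\omega\sigma})$, and we may take $c\le1/2$. Since $e^{-c\sigma/|k|^2}\lesssim|k|^3\sigma^{-5/4}$, this handles $\xi\ge1$.

For $\xi\le1$, subtract $(e^{-\mu\sigma}f_0,0)$ and apply Duhamel's formula:
$$|(f,g)(\sigma)|\lesssim e^{-\sigma}|f_0|+e^{-c\xi^2\sigma/|k|^2}(|g_0|+\xi|f_0|).$$
Moreover $|g_0(\xi)-g_0(0)|+\xi|f_0(\xi)|\lesssim\xi^2\|\langle\nu z\rangle^2r_k\|_{L^1_z}$. Finally use $\|\xi^2e^{-c\xi^2\sigma/|k|^2}\|_{L^2_\xi}\lesssim|k|^{5/2}\sigma^{-5/4}$ and Minkowski's inequality. ∎

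## 4. The reflection

Set $M=3s$ and $T_0=8\log(1/\nu)$, with $T_0=\infty$ if $\nu=0$. Each time derivative costs at most two spatial derivatives, so (1.2) gives $\|v(0)\|_{M+3,e^{z/8}}\lesssim\delta$.

Fix a small $\varepsilon$ and assume $\|v\|_M\le\varepsilon$ on an initial subinterval of $[0,T_0]$. In this section $W=\nu\Delta\bar v$.

**A rough bound.** Apply (3.1) with $w=1$ to the tangential derivatives of (2.1), and then use Lemma 6(ii). This gives
$$\|v(t)\|_{M+2}^2\lesssim\delta^2+\varepsilon\int_0^t\|v\|_{M+2}^2 .$$
Thus $\|v\|_{M+2}\lesssim\delta e^{C\varepsilon t}$. For $\varepsilon$ small it follows that
$$\|W\|_M\lesssim\nu^{7/8}\delta .\tag{4.1}$$

**The weights.** Define
$$\phi_+=e^{-t/64}\min(e^{(z+t)/8},\nu^{-3/4}),\qquad\phi_-=\min(e^{|z-t|/16},\nu^{-1/2}).$$
Then $L_+\phi_+=-\phi_+/64$ and $L_-\phi_-=0$. Also
$$1\le\phi_-\le\gamma\phi_+,\qquad\gamma(t)=e^{-3t/64}+\nu^{1/8}.$$
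The function $\gamma$ is bounded and integrable on $[0,T_0]$, uniformly in $\nu$.

**The incoming wave.** Let $H(t)=\sum_{|\alpha|\le M}\|\phi_+\partial^\alpha v^+|_{z=0}\|_{L^2_y}^2$. Differentiate the equation for $v^+$ and treat $W$ as a source. By Lemma 4 and (4.1),
$$\frac d{dt}\|v^+\|_{M,\phi_+}^2+\Big(\frac1{32}-C\varepsilon\Big)\|v^+\|_{M,\phi_+}^2+H\lesssim\nu^{1/8}\delta\|v^+\|_{M,\phi_+}.$$
Hence $\|v^+\|_{M,\phi_+}^2+\int H\,dt\lesssim\delta^2$.

**The outgoing wave.** On the wall, tangential derivatives of $v^-$ equal those of $-v^+$. Apply Lemma 4 with the weight $\phi_-$ placed on $v^+$. For $E=\|v^-\|^{\rm tan}_{M,\phi_-}$ we obtain
$$(E^2)'\lesssim H+\gamma\delta E .$$
So $E\lesssim\delta$. By (3.3),
$$\|v^+\|_{M,\phi_+}+\|v^-\|_{M,\phi_-}\lesssim\delta .\tag{4.2}$$

For $\delta\ll\varepsilon$ this improves the assumption, so (4.2) holds on all of $[0,T_0]$. **This proves Theorem 1 for $\nu=0$.**

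From now on $\nu>0$. Identity (3.1) with $w=e^{z/4}$ also gives $\|e^{z/8}v(t)\|\lesssim\delta e^{t/4}$. Hence
$$\|e^{z/8}v(T_0)\|\lesssim\nu^{-2}\delta .\tag{4.3}$$

## 5. The outgoing wave and its wake

Let $J=[T_0,T]$ and $\tau=1+\nu(t-T_0)$. For $n\ge1$ put $I_n=\{t\in J:n\le\tau\le n+1\}$. In case (a) of Theorem 1 we require $\tau\le2$, so only $I_1$ occurs. In case (b), $T$ is arbitrary and all unknowns below are odd in $y$. Note that $\nu T_0\le3$.

Fix a smooth $\chi(z)$ equal to $0$ for $z\le1/2$ and to $1$ for $z\ge1$. On $\mathbb T^{d-1}\times\mathbb R$, solve the linear parabolic problem
$$L_-\tilde a-\tfrac\nu2\Delta\tilde a=-\chi\mathcal B(v^+,\chi\tilde a),\qquad\tilde a(T_0)=\chi(z)\chi(2T_0-z)\,v^-(T_0).\tag{5.1}$$
Put $a=\chi\tilde a$, $r^+=v^+$ and $r^-=v^--a$. Then $r$ solves (3.2) with
$$S^+=\tfrac\nu2\Delta a,\qquad S^-=-[L_--\tfrac\nu2\Delta,\chi]\tilde a-(1-\chi^2)\mathcal B(v^+,a).$$
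The source $S^-$ is supported in $z\le1$.

At time $T_0$ we have $\phi_+\ge\nu^{-1/2}$. Also $\phi_-=e^{|z-T_0|/16}$ on the support of $\tilde a$, and $\phi_-\gtrsim\nu^{-1/2}$ on the support of $r^-$. Thus (4.2) yields
$$\|\tilde a(T_0)\|_{s+1,\,e^{|z-T_0|/16}}\lesssim\delta,\qquad\|r(T_0)\|_{s+1}\lesssim\sqrt\nu\,\delta .\tag{5.2}$$
These bounds hold first for spatial derivatives up to order $M$. The time derivatives then follow from (5.1) and (3.2), using $e^{-T_0/16}=\sqrt\nu$ to estimate $S^-$.

We make the bootstrap assumptions
$$\mathcal E:=\sum_{|\alpha|\le s}\mathcal X(\partial^\alpha r)\le A\sqrt\nu\,\delta,\tag{H1}$$
$$\|r(t)\|\le A\sqrt\nu\,\delta\,\tau^{-9/8}\qquad\text{(case (b) only)}.\tag{H2}$$
The constant $A$ will be chosen large, and then $\delta$ so that $A^2\delta$ is small. Implied constants do not depend on $A$.

### Step 1. The outgoing wave

With $\phi=e^{-|z-t-c|/4}$ and norms taken over $\mathbb T^{d-1}\times\mathbb R$, set
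$$P(t,c)=\|(\tilde a,\nabla\tilde a)\|_{s,\phi},\qquad P_1(t,c)=\|(\nabla\tilde a,\nabla^2\tilde a)\|_{s,\phi}.$$
Let $g$ be the right side of (5.1). The energy estimate, with one integration by parts in the source term, gives
$$\partial_tP^2+\nu P_1^2\le\tfrac\nu2PP_1+C\|g\|_{s,\phi}(P+P_1).$$
By (2.2),
$$\|g\|_{s,\phi}^2\lesssim\int e^{-|c-c'|/2}\,[r^+]_s^2(t,t+c')\,P^2(t,c')\,dc' .$$

Define
$$\mathcal A^2=\sup_ce^{|c|/8}\Big(\sup_Je^{\tau/8}P^2+\nu\int_Je^{\tau/8}(P^2+P_1^2)\,dt\Big).$$
It is finite because (5.1) is linear with compactly supported data. In case (b), Poincaré's inequality gives $P\le P_1$, and therefore
$$\partial_tP^2+\tfrac\nu4P_1^2\lesssim\nu^{-1}\|g\|_{s,\phi}^2 .$$
In case (a) we use Gronwall's inequality on $\tau\le2$ instead. In both cases
$$\mathcal A^2\lesssim\delta^2+\nu^{-1}\mathcal E^2\mathcal A^2 .$$
By (H1), $\mathcal A\lesssim\delta$. Consequently
$$
\begin{gathered}
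[(a,\nabla a)]_s(t,t+c)\lesssim\delta e^{-(|c|+\tau)/16},\qquad\|S^-\|_s\lesssim\sqrt\nu\,\delta e^{-(t-T_0+\tau)/16},\\
\big\|[S^+]_s(t,t+c)\big\|_{L^2(I_n)}\lesssim\sqrt\nu\,\delta e^{-(|c|+n)/16}.
\end{gathered}\tag{5.3}
$$
In particular $\|v\|_s\lesssim A\delta$, so Lemma 6(i) applies.

We may write
$$L_\pm r^\pm=W-\mathcal B(r^\mp,r^\pm)+Y^\pm,\qquad Y^+=S^+-\mathcal B(a,r^+),\quad Y^-=S^- .\tag{5.4}$$
By (5.3), (2.2) and (H1),
$$\int\big\|[Y^+]_{s-1}(t,t+c)\big\|_{L^2(I_n)}dc+\int_{I_n}\|Y^-\|_s\,dt\lesssim\sqrt\nu\,\delta e^{-n/16}.\tag{5.5}$$

### Step 2. Self-interaction of the wake

Fix $n$ and put $x_j=A\delta\,n^{-\frac98(1-\frac{j+1}s)}$. We claim that
$$\sup_{I_n}\|r\|_j\lesssim\sqrt\nu\,x_j\qquad(0\le j\le s).\tag{5.6}$$
For $n=1$ or $j=s$ this follows from (H1). Otherwise, bound $\|r(t)\|_j$ by the $H^{j+1}$ norm on $[t-1,t]\times\Omega$, and interpolate between (H1) and (H2).

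Define
$$M_j=\nu^{-1/2}\sum_\pm\Big\|\sup_{t\in I_n}[r^\pm]_j(t,c\mp t)\Big\|_{L^2_c},\qquad F_j=\nu^{-1/2}\sum_\pm\sup_c\big\|[r^\pm]_j(t,c\pm t)\big\|_{L^2(I_n)},$$
$$\theta_n=\nu^{-1}\sum_{\Gamma_s}\big\|[r^+]_i[r^-]_j\big\|_{L^2(I_n\times\mathbb R)} .$$
A change of variables gives $F_j\le M_j$ and, for any function $h(t,c)$,
$$\big\|[r^\mp]_i\,h\big\|_{L^2(I_n\times\mathbb R)}\le\sqrt\nu\,M_i\sup_c\|h(t,c\pm t)\|_{L^2(I_n)} .\tag{5.7}$$

To estimate $M_j$, use the transport energy estimate with the weight $e^{-|z-c\pm t|/4}$. Run it forward in time for $r^+$ and backward for $r^-$, so that the boundary term has the good sign. For the appropriate endpoint $t_*$ of $I_n$,
$$\sup_{I_n}[r^\pm]_j(t,c\mp t)\le[r^\pm]_j(t_*,c\mp t_*)+\int_{I_n}[L_\pm r^\pm]_j(t,c\mp t)\,dt .$$
Let $j\le s-2$. Take the $L^2_c$ norm and insert (5.4). Since $|I_n|\le1/\nu$,
$$\int_{I_n}\|W\|_j\lesssim\sup_{I_n}\|r\|_{j+2},\qquad\int_{I_n}\|\mathcal B(r^\mp,r^\pm)\|_j\lesssim\sqrt\nu\,\theta_n .$$
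For $Y^\pm$ use (5.5). In the case of $Y^+$, combine it with Minkowski's inequality in null coordinates:
$$\|h(t,c-t)\|_{L^2_cL^1_t}\lesssim\|h(t,c+t)\|_{L^1_cL^2_t}.$$
We conclude that
$$M_j\lesssim x_{j+2}+\theta_n\qquad(j\le s-2).$$

By (H1), $F_j\lesssim A\delta$. Since $x_{j+2}\ge A\delta$ for $j\ge s-3$, we also have $F_j\lesssim x_{j+2}+\theta_n$ for all $j\le s$. If $(i,j)\in\Gamma_s$ and $i\le j$, then $i\le s/2+2$, so $x_{i+2}\le A\delta$. Summing over these pairs and using (5.7),
$$\theta_n\lesssim\sum M_iF_j\lesssim A\delta\,\theta_n+\sum x_{i+2}x_{j+2}\lesssim A\delta\,\theta_n+A^2\delta^2n^{-\frac98(1-\frac{10}s)} .$$
Since $s\ge1000$, we obtain
$$\theta_n\lesssim A^2\delta^2n^{-1.11},\qquad M_4\lesssim A\delta\,n^{-1.11}.\tag{5.8}$$

### Step 3. Improvement of (H1)

Apply Lemma 5 with $\lambda=0$ to $h=\partial^\alpha r$, for tangential $\alpha$ with $|\alpha|\le s$. The sources are $G^\pm=\partial^\alpha S^\pm-C^\alpha(v^\mp,r^\pm)$. By (2.2), the space-time integral in the lemma is at most a constant times
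$$\int_J\!\int\Big([a]_s[r^+]_s^2+[S^+]_s[r^+]_s+\sum_{\Gamma_s}[r^+]_i[r^-]_j[r]_s\Big)dc\,dt+\int_J\|S^-\|_s\|r\|_s\,dt .$$
By (5.3) and (5.8), this is
$$\lesssim\delta\mathcal E^2+\sqrt\nu\,\delta\mathcal E+\sum_n\nu\theta_n\cdot\nu^{-1/2}\mathcal E\lesssim\sqrt\nu\,\delta\,\mathcal E .$$

The same bounds give
$$\|\Phi\|_{L^2(J)}+\big\|\,\|S\|_{s-1}\big\|_{L^2(J)\cap L^\infty(J)}\lesssim\sqrt\nu\,\delta .$$
Now (3.4) controls $\|W\|_{s-1}$ in both $L^\infty(J)$ and $L^2(J)$. Then (3.3), with $\phi=1$ and $\phi=e^{-|z-c\mp t|/4}$, controls the normal derivatives in $\mathcal E$. With (5.2), this yields $\mathcal E^2\lesssim\nu\delta^2+\sqrt\nu\,\delta\mathcal E$. Hence
$$\mathcal E\le C_0\sqrt\nu\,\delta,\tag{5.9}$$
where $C_0$ does not depend on $A$. Taking $A\ge2C_0$ closes the bootstrap in case (a). **This proves Theorem 1(a).**

It remains to improve (H2) in case (b).

### Step 4. Localization of the wake

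Let $0\le\lambda\le1/32$, and let $\psi$ be as in Lemma 5 with $t_0=T_0$. Then $\|\psi r(T_0)\|\lesssim\sqrt\nu\,\delta$. For $z\le5T_0$ this follows from (5.2), since $\psi\lesssim1$ there. For $z\ge5T_0$ it follows from (4.3), since $r=v$ and $\psi\le\nu^{5/2}e^{z/8}$ there.

Apply Lemma 5 to $h=r$. In Lemma 4, place $\psi$ on the second argument. By (5.3), (5.7) and (5.8), the nonlinear terms are bounded by
$$\sum_\pm\int_J\!\int[v^\mp]_4[\psi r^\pm]_0^2\,dc\,dt\lesssim\Big(\delta+\sum_nA\delta\,n^{-1.11}\Big)\mathcal X(\psi r)^2 .$$
Since $\psi(t,t+c)\lesssim e^{(\tau+|c|)/32}$, the sources $S^\pm$ contribute at most $C\sqrt\nu\,\delta\,\mathcal X(\psi r)$. Therefore $\mathcal X(\psi r)\lesssim\sqrt\nu\,\delta$.

Let $n\ge1024$, and let $t_n\in J$ be the time at which $\tau=n$. Choosing $\lambda=n^{-1/2}$ gives
$$\|e^{\nu z/\sqrt n}r(t_n)\|\lesssim\sqrt\nu\,\delta .$$
At this time, Hölder's inequality in $(k,z)$ yields
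$$\|e^{\nu z/(s\sqrt n)}\Lambda^3r\|\le\|e^{\nu z/\sqrt n}r\|^{1/s}\|\Lambda^sr\|^{3/s}\|r\|^{1-4/s}\lesssim A\sqrt\nu\,\delta\,n^{-1.12}.\tag{5.10}$$
The same bound holds for $Rr$. By Cauchy–Schwarz in $z$,
$$\|\langle\nu z\rangle^j(r,Rr)(t_n)\|_{L^1_zH^3_y}\lesssim A\delta\,n^{j/2+1/4-1.12}\qquad(j=0,2).\tag{5.11}$$

### Step 5. The vertical integral is quadratically small

Admissibility is preserved in time. Indeed, the flow of $u$ carries parametrized field lines to parametrized field lines, fixes the wall, and tends to the identity as $z\to\infty$.

Write the field line issuing from $(y,0)$ as $(\eta(z),z)$. Admissibility says that
$$\int_0^\infty\frac b{1+b_d}(\eta(z),z)\,dz=0 .$$
Since $|\eta(z)-y|\le2\|b\|_{L^1_zL^\infty_y}$, it follows that
$$\sup_y\Big|\int_0^\infty b(y,z)\,dz\Big|\lesssim\|b\|_{L^1_zH^3_y}^2+\|b\|_{L^2_zH^2_y}^2 .$$
Now $r^+-r^-=2Vb+a$. Using (5.3), (5.10), (5.11) and $A^2\delta\le1$, we obtain
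$$\Big\|\int_0^\infty(r^+-r^-)(t_n)\,dz\Big\|_{L^2_y}\lesssim\delta\,n^{-1.74}.\tag{5.12}$$

### Step 6. Improvement of (H2)

Let $t\in J$ with $\tau$ large, and put $n=\lceil\tau^{0.95}\rceil$, so that $1024\le n\le\tau/2$. Lemma 7 and (5.10)–(5.12) give
$$\nu^{-1/2}\|\mathcal S(\tau-n)r(t_n)\|\lesssim\delta n^{-1.74}+A\delta\,\tau^{-5/4}n^{0.13}.$$

The difference between $r$ and this linear solution vanishes at $t_n$. It solves the linear system with sources $Y^\pm-\mathcal B(r^\mp,r^\pm)$. By Lemma 4, (5.7) and (5.8),
$$\int_{I_l}\|\mathcal B(r^\mp,r^\pm)\|\,dt\lesssim\nu^{-1/2}\big\|[r^+]_4[r^-]_4\big\|_{L^2(I_l\times\mathbb R)}\lesssim\sqrt\nu\,A^2\delta^2\,l^{-2.22}.$$
Apply Lemma 5 with $Z=0$ and $\lambda=0$, use (5.5), and sum over $l\ge n$. The difference is at most $C\sqrt\nu\,\delta\,n^{-1.22}$ in $L^2$.

Since $1.25-0.95\cdot0.13=1.1265$ and $0.95\cdot1.22=1.159$, we conclude that
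$$\|r(t)\|\le C_1A\sqrt\nu\,\delta\,\tau^{-1.126},$$
where $C_1$ does not depend on $A$.

As $1.126>9/8$, there is $\tau_0$, independent of $A$, such that this improves (H2) by a factor $2$ for $\tau\ge\tau_0$. For $\tau\le\tau_0$, estimate (5.9) does the same once $A\ge2C_0\tau_0^{9/8}$. Fix such an $A$, and then fix $\delta_0$.

Both bootstrap assumptions now hold for all time. Together with (4.2) and (5.3), **they prove Theorem 1(b).** ∎

## 6. The inviscid limit

*Proof of Theorem 2.* By the uniform $H^s$ bound, convergence in $L^2$ is equivalent to convergence in $H^{s-1}$.

Suppose that $\nu T_\nu\to0$, and fix $T$. Both velocities vanish on the wall, and both solutions are uniformly bounded in $H^s$. The $L^2$ energy estimate for their difference therefore gives
$$\sup_{t\le T}\|v^\nu-v^0\|\lesssim e^{CT}\big(\|v^\nu(0)-v^0(0)\|+\nu\big)\to0 .$$

On $[T,T_\nu]$, subtract the two systems (2.1) and treat all nonlinear and viscous terms as sources. The boundary terms cancel. So $\|v^\nu-v^0\|$ increases by at most the $L^1_tL^2_x$ norm of these sources, which we bound as follows.

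* The viscous term contributes $O(\nu T_\nu)$.
* By (4.2), the ideal nonlinearity contributes $O(e^{-T/10})$.
* By (4.2), the nonlinearity of $v^\nu$ contributes $O(e^{-T/10}+\nu^{5/8}T_0)$ before time $T_0$.
* After time $T_0$, estimates (5.3), (5.8) and (5.9) give $\|[v^+]_4[v^-]_4\|_{L^2(I_1\times\mathbb R)}\lesssim\sqrt\nu$. That nonlinearity therefore contributes $O(\sqrt{\nu T_\nu})$.

Hence $\limsup_{\nu\to0}\sup_{t\le T_\nu}\|v^\nu-v^0\|\lesssim e^{-T/10}$. Letting $T\to\infty$ proves convergence.

Conversely, suppose that convergence holds while $\nu T_\nu\ge c_1>0$ along a sequence. The ideal energy is conserved and $\|u^0+b^0\|\to0$. So $\|u^0(t)\|$ is bounded below for large $t$. By (4.2), $\|(z-t)u^0\|$ is bounded. The inequality
$$\|u^0\|^2\le2\|(z-t)u^0\|\,\|\partial_zu^0\|$$
then gives $\|\nabla u^0(t)\|\ge c_2>0$ for large $t$.

By convergence in $H^1$, the dissipation $\nu\int_0^{T_\nu}\|\nabla u^\nu\|^2dt$ stays bounded below. But this dissipation equals the energy lost by $(u^\nu,b^\nu)$ on $[0,T_\nu]$. That loss tends to zero, by convergence in $L^2$ and conservation of the ideal energy. This is a contradiction. ∎

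*Proof of Proposition 3.* Let $\delta'$ be the norm in the statement, and let $m=14s$. The ideal problem is reversible. By (3.1) and (3.3), its solution $v^0$ exists on $[-1,0]$ with $\|v^0\|_{m+2}\lesssim\delta'$.

Choose a smooth $\vartheta(t)$ equal to $1$ near $-1$ and to $0$ near $0$. Solve the viscous problem from $v^0(-1)$, with the force $-\nu\vartheta\Delta u^0$ added to the momentum equation. Near $t=-1$ its solution $v$ equals $v^0$, so all compatibility conditions hold. The tangential energy estimate and Lemma 6(i) give $\|v\|_m\lesssim\delta'$ on $[-1,0]$. The $L^2$ difference estimate gives $\|v-v^0\|\lesssim\nu$.

Identity (3.1) yields $\|e^{3z/8}v^0\|\lesssim\delta'$, and so $\|e^{z/4}\Delta v^0\|\lesssim\delta'$ by interpolation. A second use of (3.1) gives $\|e^{z/4}v\|\lesssim\delta'$. Interpolating once more,
$$\|e^{z/8}v(0)\|_{H^{7s}}\lesssim\delta' .$$
The force vanishes near $t=0$, so $v(0)$ is $\nu$-compatible. Both evolutions preserve symmetry. Both satisfy the induction equation, so they preserve admissibility. ∎
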